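\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\re}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{Extremal Functions for the Moser-Trudinger Inequality\\ with General Singular Weights}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Csat\'o and Roy proved that the Moser-Trudinger inequality with weight $|x|^{-\beta}$ has an extremal function on every smooth bounded planar domain. We show that an isoperimetric inequality is all that is needed: if $\Omega\subset\re^2$ is any bounded open set and $V>0$ is an integrable weight with
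$$
 \Big(\int_{\partial E}\sqrt V\,d\sigma\Big)^2\geq\alpha\int_E V\quad\text{for all smooth }E\Subset\Omega,
$$
then
$$
 \sup_{\substack{u\in W^{1,2}_0(\Omega)\\ \|\nabla u\|_{L^2}\leq1}}\int_\Omega\big(e^{\alpha u^2}-1\big)V
$$
is attained. For sets of small weighted area $v$ a relative error $o(|\log v|^{-2})$ is allowed, whereas an error $O(|\log v|^{-2})$ is not. The result extends to all dimensions, to measurable coefficients and to arbitrary metric measure spaces.
\end{abstract}

\section{Introduction}

Let $\Omega\subset\re^2$ be a bounded open set, $V$ a positive weight and $\alpha>0$. We study the supremum
\begin{equation}\label{eq:sup}
 \sup_{\substack{u\in W^{1,2}_0(\Omega)\\ \|\nabla u\|_{L^2}\leq1}}\int_\Omega\big(e^{\alpha u^2}-1\big)V\,dx .
\end{equation}
For $V=1$ it is finite exactly when $\alpha\leq4\pi$, by the work of Trudinger \cite{Tr} and Moser \cite{Mo}. An extremal function for $\alpha=4\pi$ was found by Carleson and Chang \cite{CC} on the disk and by Flucher \cite{Fl} on general domains. Lin \cite{Lin} treated domains in $\re^n$, and Y.~Li \cite{Li} compact manifolds. For the disk, see also the recent work of J.~Li and Sun \cite{LS}.

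For $V=|x|^{-\beta}$ with $\beta\in[0,2)$, Adimurthi and Sandeep \cite{AS} showed that \eqref{eq:sup} is finite if $\alpha\leq4\pi-2\pi\beta$. Csat\'o and Roy \cite{CR} proved that in this range it is attained, for $\Omega$ smooth and connected. Their theorem was carried over to $\re^n$ by Csat\'o, Nguyen and Roy \cite{CNR}. Yang and Zhu \cite{YZ} allowed a lower order term in the norm, of the kind introduced by Tintarev \cite{Ti}. Iula and Mancini \cite{IM} considered compact surfaces and weights with finitely many power singularities.

In these works the data are regular away from finitely many points, where the singularity has a prescribed form. Our main result needs no regularity and no such structure.

\begin{theorem}\label{thm:plane}
Let $\Omega\subset\re^2$ be a bounded open set, $\alpha>0$ and $d\mu=V\,dx$, where $V\geq0$ is an integrable Borel function which is positive almost everywhere. Suppose that
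\begin{equation}\label{eq:isoplane}
 \Big(\int_{\partial E}\sqrt V\,d\sigma\Big)^2\geq\frac{\alpha\,\mu(E)}{1+\delta(\mu(E))}
 \quad\text{for all nonempty smooth open }E\Subset\Omega,
\end{equation}
where $\sigma$ is arc length and $\delta:(0,\infty)\to[0,\infty)$ is a bounded continuous function with
\begin{equation}\label{eq:rateplane}
 \liminf_{v\to0}\,|\log v|\int_0^v\frac{\delta(t)}{t}\,dt=0 .
\end{equation}
Then the supremum \eqref{eq:sup} is finite and attained.

The same is true under the constraint $\int_\Omega(Q\nabla u\cdot\nabla u-bVu^2)\leq1$. Here $Q\geq\mathrm{Id}$ is any bounded measurable symmetric matrix field, and $b\geq0$ is any bounded measurable function such that $\int bVu^2\leq\theta\int Q\nabla u\cdot\nabla u$ on $W^{1,2}_0(\Omega)$ for some $\theta<1$.
\end{theorem}

Condition \eqref{eq:rateplane} holds if $\delta=0$, and more generally if $\delta(v)=o(|\log v|^{-2})$. This rate is optimal.

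\begin{theorem}\label{thm:counter}
Let $\beta\in[0,2)$, $\alpha=4\pi-2\pi\beta$ and let $\Omega=B_1$ be the unit disk. There is a radial weight $V$, with $|x|^\beta V$ continuous and positive on $\overline{B_1}$, which satisfies \eqref{eq:isoplane} with $\delta(v)=O(|\log v|^{-2})$ and for which \eqref{eq:sup} is finite but not attained.
\end{theorem}

Nonexistence caused by perturbing the nonlinearity, instead of the weight, was studied by Thizy \cite{Th}. We deduce Theorem \ref{thm:plane} from Theorem \ref{thm:main} below, which holds in every real dimension $p>1$ and on any metric measure space. Here are two consequences.

\begin{corollary}\label{cor}
(i) Let $\Omega\subset\re^2$ be a bounded open set, $\beta<2$ and $V=|x|^{-\beta}$. If $\beta\geq0$, then \eqref{eq:sup} is attained for all $\alpha\leq4\pi-2\pi\beta$. If $\beta\leq0$, or if $0$ belongs to a connected subset of $\re^2\setminus\Omega$ with more than one point, it is finite and attained for all $\alpha\leq4\pi$. In particular, if $\Omega$ is Lipschitz, the supremum is attained whenever it is finite.

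(ii) Let $n\geq2$, let $\Omega\subset\re^n$ be a bounded open set and let $f:\re^n\to\re^n$ be quasiconformal, with $\|f'\|^n\leq K\det f'$ almost everywhere. Put $\alpha_n=n|\mathbb S^{n-1}|^{1/(n-1)}$. For $0<\alpha\leq\alpha_n/K$ the following supremum is finite and attained:
$$
 \sup_{\substack{u\in W^{1,n}_0(\Omega)\\ \|\nabla u\|_{L^n}\leq1}}\int_\Omega\big(e^{\alpha|u|^{n/(n-1)}}-1\big)\det f'\,dx .
$$
\end{corollary}

Part (i) contains the theorem of \cite{CR}, and enlarges its range of $\alpha$ to the optimal one when the singularity lies on the boundary. The map $f(x)=x|x|^{-\beta/n}$, for which $K=n/(n-\beta)$, turns part (ii) into the theorems of \cite{Lin,CNR}. Our exponent always comes from an isoperimetric inequality. If a weight admits a larger Moser-Trudinger exponent, we make no claim about that exponent.

The obstacle, as always in this problem, is that maximizing sequences may concentrate. In \cite{Fl,CR} this is excluded by means of the expansion of the Green's function at the point of concentration. In our setting there is no such expansion, and there may be no such point. We instead build a substitute for the Green's function from the level sets of the maximizing sequence itself. The isoperimetric inequality makes a certain quantity monotone along these level sets, and this monotonicity takes the place of the expansion. The paper is organized as follows.
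\smallskip

\textit{Section \ref{sec:not}.} We describe the general setting and state the general theorem.
\smallskip

\textit{Section \ref{sec:pre}.} We show that every nonnegative function of finite energy has the form $w\circ G$, where $w$ is a function on the half-line and $G$ lies in a compact class $\cG$. The change of variable is that of Maz'ya \cite{Ma}. To each $G\in\cG$ we attach a number $\rho(G)$, which plays the role of the conformal incenter in \cite{Fl,CR}. We also prove a version of the alternative of Lions \cite{Lio}.
\smallskip

\textit{Section \ref{sec:line}.} We prove quantitative forms of the one-dimensional estimates of Moser and Carleson-Chang which allow for the lower order term.
\smallskip

\textit{Section \ref{sec:lower}.} We define numbers $\Lambda(z,G)$ and prove that they lie strictly below the supremum. This is the only place where the rate \eqref{eq:rateplane} is used.
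\smallskip

\textit{Section \ref{sec:upper}.} We show that the limit of the functional along a concentrating sequence is at most one of these numbers.
\smallskip

\textit{Section \ref{sec:proof}.} We deduce Theorems \ref{thm:main} and \ref{thm:plane} and Corollary \ref{cor}.
\smallskip

\textit{Section \ref{sec:opt}.} We show that the rate is optimal for every $p>1$, and prove Theorem \ref{thm:counter}. We end with a necessary and sufficient condition on an isoperimetric profile for extremals to exist in all spaces with that profile (Theorem \ref{thm:iff}).

\section{Notations and Definitions}\label{sec:not}

We fix $1<p<\infty$ and put
$$
 q=\frac p{p-1},\qquad\kappa=\min\{1,q-1\}.
$$
The letters $c,C$ denote positive constants which may change from line to line.
\smallskip

$-$ A \emph{space} consists of a finite measure space $(\Omega,\mu)$, a vector space $\cA$ of bounded measurable functions, and for each $u\in\cA$ a nonnegative function $|Du|\in L^p(\mu)$. We require only the following chain rule. If $u_1,\dots,u_k\in\cA$ and $\Phi\in C^\infty(\re^k)$ with $\Phi(0)=0$, then $\Phi(u_1,\dots,u_k)\in\cA$ and
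$$
 |D\Phi(u_1,\dots,u_k)|\leq\sum_j|\partial_j\Phi(u_1,\dots,u_k)|\,|Du_j|\quad\text{a.e.}
$$
The main example is an open set $\Omega\subset\re^n$ with
\begin{equation}\label{eq:example}
 p=n,\qquad d\mu=V\,dx,\qquad\cA=C_c^\infty(\Omega),\qquad|Du|=V^{-1/n}|\nabla u| .
\end{equation}
Another is an open set of finite measure in a metric measure space. There $\cA$ consists of the bounded Lipschitz functions vanishing outside $\Omega$, and $|Du|$ is the pointwise Lipschitz constant.
\smallskip

$-$ The energy of $u\in L^1(\mu)$ and the perimeter of a measurable set $E$ are defined by relaxation:
$$
 \cE(u)=\inf_{u_i\to u}\liminf_{i\to\infty}\int|Du_i|^p\,d\mu,\qquad
 P(E)=\inf_{u_i\to\one_E}\liminf_{i\to\infty}\int|Du_i|\,d\mu .
$$
Here $u_i\in\cA$, the convergence is in $L^1(\mu)$, and $\inf\emptyset=\infty$. The energy is lower semicontinuous in $L^1(\mu)$. We write $m_u(t)=\mu(\{|u|>t\})$.
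\smallskip

$-$ Let $\alpha>0$ and let $\delta:(0,\infty)\to[0,\infty)$ be bounded and continuous. We set
$$
 I(v)=\Big(\frac{\alpha v}{1+\delta(v)}\Big)^{1/q},\qquad T(v)=\int_0^v\frac{\delta(t)}t\,dt,\qquad I(0)=T(0)=0 .
$$
\emph{We always assume that $T$ is finite and that}
\begin{equation}\label{eq:iso}
 P(E)\geq I(\mu(E))\quad\text{for all measurable }E\subset\Omega .
\end{equation}
If $u_i\to\one_E$, then $m_{u_i}(t)\to\mu(E)$ for $0<t<1$. By Fatou's lemma, \eqref{eq:iso} therefore follows from
\begin{equation}\label{eq:coarea}
 \int|Du|\,d\mu\geq\int_0^\infty I(m_u(t))\,dt\quad\text{for all }u\in\cA .
\end{equation}

$-$ The lower order term is $[u]=(\int b|u|^r\,d\mu)^{1/r}$, where $1\leq r<\infty$ and $0\leq b\in L^\infty(\mu)$. We assume that there is $\theta<1$ such that $[u]^p\leq\theta\,\cE(u)$ whenever $\cE(u)<\infty$. The case $b=0$ is allowed. We define
$$
 F(u)=\int\big(e^{\alpha|u|^q}-1\big)d\mu,\qquad
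 F^{\sup}=\sup\big\{F(u):\ \cE(u)<\infty,\ \cE(u)-[u]^p\leq1\big\}.
$$

\begin{theorem}\label{thm:main}
Under the above assumptions $F^{\sup}$ is finite. It is attained if
\begin{equation}\label{eq:rate}
 \liminf_{v\to0}|\log v|^{\kappa}\,T(v)=0 .
\end{equation}
In particular, it is attained in every space in which $P(E)^q\geq\alpha\mu(E)$ for all $E$.
\end{theorem}

It is classical that isoperimetric inequalities imply Moser-Trudinger inequalities, see \cite{Mo,Ci,Ma}. The point of the theorem is attainment.

Multiplying $|Du|$ and $[\,\cdot\,]$ by $\alpha^{-1/q}$, and the unknown function by $\alpha^{1/q}$, we reduce to $\alpha=1$. \emph{We use this normalization from now on, except when dealing with weights in $\re^n$.}
\smallskip

$-$ Let $\cW$ be the set of nondecreasing, locally absolutely continuous functions $w$ on $[0,\infty)$ with $w(0)=0$ and $w'\in L^p(0,\infty)$. They satisfy $|w(s)-w(t)|\leq\|w'\|_p|s-t|^{1/q}$. We define
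$$
 \cG=\big\{G\in L^1(\mu):\ G\geq0,\ \ \cE(w\circ G)\leq\|w'\|_p^p\ \text{ for all }w\in\cW\big\}.
$$
On a smooth planar domain a suitable multiple of the Green's function lies in $\cG$, and $w\mapsto w\circ G$ is then the harmonic transplantation used in \cite{Fl,CR}. By Fubini's theorem,
\begin{equation}\label{eq:layer}
 F(w\circ G)=\int_0^\infty m_G\,d\big(e^{w^q}\big).
\end{equation}
The corresponding functional on the half-line is
$$
 J(w)=\int_0^\infty e^{-s}\,d\big(e^{w^q}\big)=\int_0^\infty\big(e^{w^q}-1\big)e^{-s}\,ds .
$$

$-$ A pair $(w,G)\in\cW\times\cG$ is \emph{admissible} if $\|w'\|_p^p-[w\circ G]^p\leq1$. Since
\begin{equation}\label{eq:coercive}
 [w\circ G]^p\leq\theta\|w'\|_p^p\quad\text{for all }w\in\cW,\ G\in\cG,
\end{equation}
admissible pairs satisfy $\|w'\|_p^p\leq1/(1-\theta)$.
\smallskip

$-$ For $x\geq0$ let $H(x)=x^p-px+p-1$ and $H_*(x)=x^q-qx+q-1$. These functions are convex and nonnegative, and vanish only at $x=1$. For every $\epsilon>0$,
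\begin{equation}\label{eq:Heps}
 |x-1|\leq\epsilon+C_\epsilon H(x),\qquad x\leq\epsilon+C_\epsilon x^p .
\end{equation}
If $z(0)=0$, then
\begin{equation}\label{eq:Hid}
 (q-1)\int_0^RH(z')=(q-1)\int_0^R(z')^p-qz(R)+R .
\end{equation}
If $N>0$ and $z=N^{1/p}w$, then
\begin{equation}\label{eq:tangent}
 w^q=N(z/N)^q=qz-(q-1)N+NH_*(z/N).
\end{equation}

$-$ The Carleson-Chang constant $c_p$, with $c_2=e$, is given by
$$
 \log c_p=-\int_0^1\log(1-y^{q-1})\,dy=\int_0^1\frac{1-x^{p-1}}{1-x}\,dx .
$$
The two integrals agree by the substitution $y=x^{p-1}$ and an integration by parts.

\section{Some Preliminary Results}\label{sec:pre}

For $u\in\cA$ let $\nu_u$ be the image of the measure $|Du|^p\mu$ under $|u|$, and let $\eta_u$ be the density of its absolutely continuous part. We begin with Maz'ya's estimate for the capacity of a condenser.

\begin{lemma}\label{lem:cap}
If $\cE(u)<\infty$, $0\leq t_1<t_2$ and $m_u(t_2)>0$, then
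$$
 (t_2-t_1)^q\leq\cE(u)^{q-1}\int_{m_u(t_2)}^{m_u(t_1)}\frac{1+\delta(v)}v\,dv .
$$
\end{lemma}

\begin{proof}
Let first $u\in\cA$. For $t,h>0$ take a smooth function $\phi_h$ which is $0$ on $(-\infty,t]$ and $1$ on $[t+h,\infty)$, with $0\leq\phi_h'\leq(1+h)/h$. Then $\phi_h(|u|)\in\cA$ tends to $\one_{\{|u|>t\}}$ as $h\to0$, and
$$
 \int|D\phi_h(|u|)|\,d\mu\leq\frac{1+h}h\,\nu_u\big((t,t+h)\big)^{1/p}\big(m_u(t)-m_u(t+h)\big)^{1/q}.
$$
Hence, for almost every $t>0$,
\begin{equation}\label{eq:level}
 I(m_u(t))\leq P(\{|u|>t\})\leq\eta_u(t)^{1/p}\big(-m_u'(t)\big)^{1/q}.
\end{equation}
Divide by $I(m_u(t))$, integrate over $(t_1,t_2)$ and apply H\"older's inequality. The integral of the derivative of a monotone function is at most its increment, so we get the claim with $\int|Du|^pd\mu$ in place of $\cE(u)$. For general $u$ we pass to the limit along an optimal approximating sequence. This proves the lemma when $t_1,t_2>0$ are continuity points of $m_u$, and the remaining cases follow by right continuity.
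\end{proof}

The next lemma replaces the Rellich theorem. The use of entropy in its proof is inspired by Kushnirenko's characterization of discrete spectrum \cite{Ku}.

\begin{lemma}\label{lem:rellich}
For every $M>0$ the set $\{|u|:\cE(u)<M\}$ is totally bounded in $L^1(\mu)$.
\end{lemma}

\begin{proof}
\textit{Step 1.} We show that $\{\one_E:P(E)<M\}$ is totally bounded for every $M$. If not, there is $\epsilon>0$ with the following property: for every finite partition of $\Omega$, some $\one_E$ in this family has $L^1$ distance at least $\epsilon$ from its conditional expectation. Choose $E_1,E_2,\dots$ inductively in this way, using at each step the partition $\mathcal P_k$ generated by $E_1,\dots,E_k$.

Let $S_k=-\sum_{U\in\mathcal P_k}\mu(U)\log\mu(U)$, where null cells are omitted, and let $t_U=\mu(U\cap E_{k+1})/\mu(U)$. Since $-t\log t\geq t(1-t)$,
$$
 S_{k+1}-S_k\geq\sum_{U\in\mathcal P_k}2t_U(1-t_U)\mu(U)\geq\epsilon ,
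$$
the sum being exactly the distance mentioned above.

On the other hand, $\one_{E_j}$ is a limit of functions $u_j\in\cA$ with $0\leq u_j\leq1$ and $\int|Du_j|\,d\mu\leq2M$, as one sees by composing with a smooth cutoff. For $\emptyset\neq Y\subset\{1,\dots,k\}$ let $\Phi_Y(y)=\prod_{j\in Y}y_j\prod_{j\notin Y}(1-y_j)$. Then $\sum_Y|\partial_j\Phi_Y|\leq2$ on $[0,1]^k$, and the functions $\Phi_Y(u_1,\dots,u_k)$ approximate all cells of $\mathcal P_k$ but one. The perimeters of these cells thus add up to at most $4Mk$. By \eqref{eq:iso} we get $\sum_U\mu(U)^{1/q}\leq Ck$, and Jensen's inequality gives
$$
 S_k=p\sum_U\mu(U)\log\big(\mu(U)^{-1/p}\big)\leq p\,\mu(\Omega)\log\frac{Ck}{\mu(\Omega)} .
$$
This contradicts the linear growth of $S_k$.
\smallskip

\textit{Step 2.} It is enough to consider $u\in\cA$ with $\int|Du|^pd\mu<M$. Lemma \ref{lem:cap} with $t_1=0$ gives
\begin{equation}\label{eq:tail}
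 m_u(t)\leq C_0\exp(-M^{1-q}t^q),\qquad\text{where }C_0=\mu(\Omega)e^{T(\mu(\Omega))}.
\end{equation}
So we may replace $|u|$ by $\min\{|u|,R\}$ with $R$ fixed. Let $k\in\mathbb N$ and $h=R/k$. The integral of the right hand side of \eqref{eq:level} is at most $M^{1/p}\mu(\Omega)^{1/q}$. Hence each interval $(jh,(j+1)h)$ contains a point $t_j$ with $P(\{|u|>t_j\})<C/h$. The function $h\sum_{j=0}^{k-1}\one_{\{|u|>t_j\}}$ differs from $\min\{|u|,R\}$ by at most $h$, and Step 1 finishes the proof.
\end{proof}

The following monotonicity property is the basis of our argument.

\begin{proposition}\label{prop:G}
(a) For every $G\in\cG$ the function
$$
 \rho_G(s)=m_G(s)\exp\big(s+T(m_G(s))\big)
$$
is nonincreasing on $[0,\infty)$. If $\rho(G)$ denotes its limit at infinity, then
\begin{equation}\label{eq:mG}
 \rho(G)\exp\big(-s-T(C_0e^{-s})\big)\leq m_G(s)\leq C_0e^{-s}.
\end{equation}

(b) The set $\cG$ is compact in $L^1(\mu)$.

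(c) Let $G_i\in\cG$ converge to $G$ almost everywhere. Let $\phi_i$ be continuous, $|\phi_i(s)|\leq C(1+s)$, and $\phi_i\to\phi$ locally uniformly. Then $[\phi_i\circ G_i]\to[\phi\circ G]$.
\end{proposition}

\begin{proof}
Let $0\leq s_1<s_2<s_3$ with $m_G(s_2)>0$. The function $u=\min\{(G-s_1)_+,s_3-s_1\}$ has $\cE(u)\leq s_3-s_1$. Apply Lemma \ref{lem:cap} with $t_1=0$ and $t_2=s_2-s_1$, and let $s_3\to s_2$. We obtain
$$
 s_2-s_1\leq\log\frac{m_G(s_1)}{m_G(s_2)}+T(m_G(s_1))-T(m_G(s_2)),
$$
that is, $\rho_G(s_2)\leq\rho_G(s_1)$. This is trivially true if $m_G(s_2)=0$. Now \eqref{eq:mG} follows from $\rho(G)\leq\rho_G(s)\leq\rho_G(0)\leq C_0$.

The set $\cG$ is closed because $\cE$ is lower semicontinuous. It is totally bounded by Lemma \ref{lem:rellich}, since $\cE(\min\{G,R\})\leq R$ and $\|(G-R)_+\|_{L^1}\leq C_0e^{-R}$. Part (c) follows from \eqref{eq:mG} and Vitali's theorem.
\end{proof}

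\begin{lemma}\label{lem:factor}
If $\cE(u)<\infty$, then $|u|=w\circ G$ for some $G\in\cG$ and $w\in\cW$ with $\|w'\|_p^p\leq\cE(u)$. Consequently $F^{\sup}$ is the supremum of $F(w\circ G)$ over all admissible pairs.
\end{lemma}

\begin{proof}
Let first $u\in\cA$ and $M>\sup|u|$. Let $\phi$ be absolutely continuous on $[0,M]$, with $\phi(0)=0$ and $\int_0^M|\phi'|^p(1+\eta_u)<\infty$. We claim that
\begin{equation}\label{eq:chain}
 \cE(\phi(|u|))\leq\int_0^M|\phi'|^p\eta_u\,dt .
\end{equation}
Choose a Borel version of $\phi'$ which vanishes on a Lebesgue null set carrying the singular part of $\nu_u$. Approximate it in $L^p((0,M),dt+\nu_u)$ by functions $\phi_i'\in C_c^\infty(0,M)$, and let $\phi_i(0)=0$. Then $\phi_i(|u|)\in\cA$ tends uniformly to $\phi(|u|)$, and $\int|D\phi_i(|u|)|^pd\mu\leq\int|\phi_i'|^pd\nu_u$. This proves \eqref{eq:chain}.

For $\epsilon>0$ define
$$
 \tau(t)=\int_0^t(\eta_u+\epsilon)^{1-q},\qquad G=\tau(|u|).
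$$
The function $\tau$ is Lipschitz, and $(\tau')^{p-1}(\eta_u+\epsilon)=1$. So for every $w\in\cW$
$$
 \int_0^M|(w\circ\tau)'|^p(\eta_u+\epsilon)\,dt=\int_0^{\tau(M)}(w')^p\,ds ,
$$
and $G\in\cG$ by \eqref{eq:chain}. Since $\tau'>0$ almost everywhere, $\tau^{-1}$ is absolutely continuous. Take $w=\tau^{-1}$ on $[0,\tau(M)]$ and $w=M$ afterwards. Then $|u|=w\circ G$, and the same change of variable gives $\|w'\|_p^p\leq\int|Du|^pd\mu+\epsilon M$.

For general $u$ this yields $w_i\circ G_i\to|u|$ with $\limsup\|w_i'\|_p^p\leq\cE(u)$. By Proposition \ref{prop:G} (b) there are $G\in\cG$, $w\in\cW$ and a subsequence such that
\begin{equation}\label{eq:conv}
 G_i\to G\ \text{ a.e.},\qquad w_i\to w\ \text{ locally uniformly},\qquad w_i'\rightharpoonup w'\ \text{ in }L^p(0,\infty).
\end{equation}
These $w$ and $G$ have the required properties.
\end{proof}

\begin{theorem}[Concentration-Compactness Alternative]\label{thm:alt}
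Every sequence of admissible pairs $(w_i,G_i)$ has a subsequence which converges in the sense of \eqref{eq:conv} to an admissible pair $(w,G)$. Moreover, either $w=0$ or $F(w_i\circ G_i)\to F(w\circ G)$.
\end{theorem}

\begin{proof}
The first statement follows from Proposition \ref{prop:G} (b) and (c). Suppose $w\neq0$. By \eqref{eq:coercive} there is $R$ with $\int_0^R(w')^p>[w\circ G]^p$. Therefore
$$
 \limsup_{i\to\infty}\int_R^\infty(w_i')^p\leq1+[w\circ G]^p-\int_0^R(w')^p<1 .
$$
By H\"older's inequality there is $\gamma\in(0,1)$ such that $w_i(s)^q\leq\gamma s+C$ for all $s$ and all large $i$. By \eqref{eq:mG} the functions $\exp((w_i\circ G_i)^q)$ are then bounded in $L^t(\mu)$ for $1<t<1/\gamma$, and Vitali's theorem applies.
\end{proof}

\section{The Case of the Half-Line}\label{sec:line}

In this section $(w,G)$ is an admissible pair and
$$
 g(s)=s-w(s)^q .
$$
The constants do not depend on the pair. If $b=0$, they depend only on $p$ and on the indicated parameters.

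\begin{proposition}\label{prop:line}
There are constants $C$ and $C_1\geq2$ such that the following holds for all $A\geq1$.

(a) We have $\int_0^\infty e^{-g}\leq C$ and $\int_{\{g>A\}}e^{-g}\leq CAe^{-A}$. In particular $J(w)\leq C$.

(b) Let $N\geq C_1A$, $g(N)\leq A$ and $z=N^{1/p}w$. Then for $0\leq R\leq N/2$
$$
 J(w)\leq c_p\exp\Big((q-1)\Big([z\circ G]^p-\int_0^RH(z')\Big)\Big)+C_AN^{-\kappa}.
$$
\end{proposition}

We need two lemmas. The first one follows the idea of Moser \cite{Mo} and Adams \cite{Ad} that $w$ must be nearly a broken line if $g$ is small at a distant point.

\begin{lemma}\label{lem:broken}
There is $C_1\geq2$ with the following property. Let $A\geq1$, $N\geq C_1A$ and $g(N)\leq A$. Put $z=N^{1/p}w$ and $d(s)=\min\{s,|s-N|\}$. Then, for all $s\geq0$,
\begin{align}
 X:=\int_0^NH(z')+\int_N^\infty(z')^p&\leq CA,\label{eq:X}\\
 |z(s)-\min\{s,N\}|&\leq d(s)+CA,\label{eq:z}\\
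 g(s)&\geq c\,d(s)-CA.\label{eq:g}
\end{align}
\end{lemma}

\begin{proof}
\textit{Step 1.} From $g(N)\leq A$ we get $z(N)\geq N^{1/p}(N-A)^{1/q}\geq N-A$. By admissibility,
\begin{equation}\label{eq:Xid}
 X+p(z(N)-N)=\|z'\|_p^p-N\leq[z\circ G]^p .
\end{equation}
Fix $\theta<\theta_1<\theta_2<1$. Choose $K$ such that $\theta(x-K)_+^p\leq\theta_1\min\{H(x),x^p\}$ for all $x\geq0$. Then $z(s)\leq Ks+\tilde z(s)$, where $\tilde z(s)=\int_0^s(z'-K)_+$ belongs to $\cW$. By \eqref{eq:mG} and \eqref{eq:coercive},
$$
 [z\circ G]^p\leq\big(K[G]+[\tilde z\circ G]\big)^p\leq\big(C+(\theta_1X)^{1/p}\big)^p\leq C+\theta_2X .
$$
Inserting this in \eqref{eq:Xid}, we find $X+|z(N)-N|\leq C_2A$, with $C_2$ independent of $C_1$. This proves \eqref{eq:X}. Now integrate \eqref{eq:Heps} with $x=z'$, starting from whichever of $0$ and $N$ is closer to $s$. We obtain
\begin{equation}\label{eq:zeps}
 |z(s)-\min\{s,N\}|\leq\epsilon\,d(s)+C_\epsilon A\quad\text{for every }\epsilon>0,
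\end{equation}
which contains \eqref{eq:z}.
\smallskip

\textit{Step 2.} Let $s\leq N$. If $C_1\geq C_2$, then $z(s)\leq2N$, and so
$$
 g(s)\geq N\Big(\frac sN-\Big(\frac sN\Big)^q\Big)-q2^{q-1}|z(s)-s| .
$$
Since $x-x^q\geq c\min\{x,1-x\}$ on $[0,1]$, estimate \eqref{eq:g} follows from \eqref{eq:zeps} with a small $\epsilon$.

Let $s\geq N$. Two applications of H\"older's inequality give
$$
 z(s)\leq z(N)+X^{1/p}(s-N)^{1/q}\leq\big(z(N)+2^{p-1}X\big)^{1/p}\Big(z(N)+\frac{s-N}2\Big)^{1/q}.
$$
Hence, if $C_1$ is large enough,
$$
 w(s)^q\leq\Big(1+\frac{CA}N\Big)^{q-1}\Big(N+C_2A+\frac{s-N}2\Big)\leq N+CA+\frac34(s-N).
$$
This is \eqref{eq:g} for $s\geq N$.
\end{proof}

The second lemma is a form of the inequality of Carleson and Chang \cite{CC}; see \cite{HL} for real $p$. We include a short proof by the Gibbs variational principle, a method also used in \cite{LS}.

\begin{lemma}\label{lem:CC}
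Every $z\in\cW$ satisfies $\int_0^\infty e^{qz-s}ds\leq c_p\exp\big((q-1)\|z'\|_p^p\big)$.
\end{lemma}

\begin{proof}
The left hand side, which we call $Z$, is finite because $z\leq Cs^{1/q}$. Let $\phi=e^{qz-s}/Z$ and $y(s)=\int_s^\infty\phi$. By Fubini's theorem and Young's inequality $qz'y\leq(q-1)(z')^p+y^q$,
\begin{align*}
 \log Z&=\int_0^\infty(qz-s-\log\phi)\phi\,ds=\int_0^\infty(qz'y-y-\phi\log\phi)\,ds\\
 &\leq(q-1)\|z'\|_p^p-\int_0^\infty\Big(\frac{y-y^q}\phi+\log\phi\Big)\phi\,ds .
\end{align*}
Since $x/\phi+\log\phi\geq1+\log x$ and $\phi=-y'$, the last integral is at least
$$
 \int_0^1\big(1+\log(y-y^q)\big)dy=-\log c_p .\qedhere
$$
\end{proof}

\begin{proof}[Proof (Proposition \ref{prop:line})]
(a) We claim that $|\{g\leq A\}|\leq CA$ and $g\geq-CA$. If $g>A$ on $[C_1A,\infty)$, this follows from $w(s)^q\leq Cs$. Otherwise it follows from \eqref{eq:g}. Summing over the sets $\{A+j<g\leq A+j+1\}$, $j\geq0$, gives the second estimate. The first one then follows by taking $A=1$.

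(b) By \eqref{eq:z} and \eqref{eq:g},
$$
 \int_0^{N/2}\big(e^{w^q}-1\big)e^{-s}\,ds\leq N^{1-q}\int_0^{N/2}z^qe^{-g}\,ds\leq C_AN^{1-q}.
$$
For $s\geq N/2$ we have $d(s)=|s-N|$. Put $\ell(s)=qz(s)-(q-1)N-s$. Using \eqref{eq:tangent}, \eqref{eq:z} and $H_*(x)\leq C(|x-1|^2+|x-1|^{q+2})$, we find
$$
 0\leq-g-\ell=NH_*(z/N)\leq\frac{C_A}N(1+|s-N|)^{q+2}.
$$
Since $e^{-g}-e^\ell\leq(-g-\ell)e^{-g}$, estimate \eqref{eq:g} yields
$$
 \int_{N/2}^\infty e^{-g}\leq\int_R^\infty e^{\ell}+\frac{C_A}N .
$$
Finally, Lemma \ref{lem:CC} applied to $z(R+\cdot)-z(R)$, together with \eqref{eq:Hid}, gives
$$
 \int_R^\infty e^\ell\leq c_p\exp\Big((q-1)\Big(\|z'\|_p^p-N-\int_0^RH(z')\Big)\Big).
$$
We conclude by \eqref{eq:Xid}.
\end{proof}

\section{Half-Line to Domain Construction}\label{sec:lower}

Let $\cZ$ be the set of nondecreasing, locally absolutely continuous functions $z$ on $[0,\infty)$ with $z(0)=0$ and $\int_0^\infty H(z')<\infty$. By \eqref{eq:Heps} they satisfy $z(s)=s+o(s)$ as $s\to\infty$. For $z\in\cZ$ and $G\in\cG$ we define the finite numbers
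$$
 \Theta(z,G)=c_p\exp\Big((q-1)\Big([z\circ G]^p-\int_0^\infty H(z')\Big)\Big),\qquad
 \Lambda(z,G)=\rho(G)\,\Theta(z,G).
$$
In this section constants may depend on $z$ and $G$. Our goal is the following strict inequality.

\begin{theorem}\label{thm:lower}
Assume \eqref{eq:rate}. If $z\in\cZ$, $G\in\cG$ and $\rho(G)>0$, then $F^{\sup}>\Lambda(z,G)$.
\end{theorem}

The test functions are obtained by attaching the optimal profile of Lemma \ref{lem:CC} to $z$. This is a one-dimensional version of the familiar gluing of a bubble to a Green's function, see for instance \cite{Li}.

\begin{lemma}\label{lem:test}
Let $z\in\cZ$ and $G\in\cG$. For all large $L$ there are a number $N=2L+o(L)$ and an admissible pair $(w_L,G)$ such that $w_L=N^{-1/p}z$ on $[0,L]$ and
$$
 \int_L^\infty e^{-s}\,d\big(e^{w_L^q}\big)\geq\Theta(z,G)+\frac cL .
$$
\end{lemma}

\begin{proof}
\textit{Step 1.} Let
$$
 \xi(t)=\frac1{1+e^{(q-1)t}},\qquad k(t)=\frac{e^{(q-1)t}}{(1+e^{(q-1)t})^p}.
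$$
Then $\xi'=-(q-1)\xi(1-\xi)$ and $\int_\re k=1$. Define $\zeta\in\cW$ by $\zeta=z$ on $[0,L]$ and $\zeta'(s)=\xi(s-2L)$ for $s>L$. Uniformly for $s\geq L$,
$$
 \zeta(s)=z(L)+s-L-(p-1)\log\big(1+e^{(q-1)(s-2L)}\big)+O(e^{-cL}).
$$
Moreover,
$$
 (q-1)\int_L^\infty(\zeta')^p=\int_0^{\xi(-L)}\frac{x^{p-1}}{1-x}\,dx=(q-1)L-\log c_p+O(e^{-cL}).
$$
Since $|\zeta-z|\leq C(1+s)\one_{\{s>L\}}$, it follows from \eqref{eq:mG} that $[\zeta\circ G]^p=[z\circ G]^p+O(e^{-cL})$. We set
$$
 N=\|\zeta'\|_p^p-[\zeta\circ G]^p,\qquad w_L=N^{-1/p}\zeta .
$$
By \eqref{eq:Hid} we have $\int_0^L(z')^p=L+o(L)$. So $N=2L+o(L)$, and the pair $(w_L,G)$ is admissible.
\smallskip

\textit{Step 2.} Let $\ell(s)=q\zeta(s)-(q-1)N-s$. Step 1 and \eqref{eq:Hid} give, uniformly for $s\geq L$,
$$
 \ell(s)=\log c_p+(q-1)\Big([z\circ G]^p-\int_0^LH(z')\Big)+\log k(s-2L)+O(e^{-cL}).
$$
As $H\geq0$, we deduce from \eqref{eq:tangent} that
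$$
 e^{w_L^q-s}\geq\big(1-Ce^{-cL}\big)\,\Theta(z,G)\,k(s-2L)\,\big(1+NH_*(\zeta/N)\big).
$$
On $[2L,2L+1]$ we have $\zeta'\geq\xi(1)$. Hence $|\zeta-N|\geq\xi(1)/4$ on a subset of this interval of measure at least $1/2$, and on that subset $NH_*(\zeta/N)\geq c/N$. Since $\int_{-L}^\infty k=1-O(e^{-cL})$, we obtain for large $L$
$$
 \int_L^\infty e^{w_L^q-s}\,ds\geq\Theta(z,G)+\frac cL .
$$
The integral in the statement is equal to this one minus $\exp(w_L(L)^q-L)$. That term is $O(e^{-cL})$, because $w_L(L)^q=N^{1-q}z(L)^q=(2^{1-q}+o(1))L$.
\end{proof}

\begin{proof}[Proof (Theorem \ref{thm:lower})]
Fix $s_0$ with $z(s_0)>0$. By \eqref{eq:mG} we have $m_G(s_0)>0$. In \eqref{eq:layer} we keep only the intervals $[0,s_0]$ and $[L,\infty)$. By \eqref{eq:mG} and Lemma \ref{lem:test}, for large $L$,
\begin{align*}
 F^{\sup}\geq F(w_L\circ G)&\geq m_G(s_0)N^{1-q}z(s_0)^q+\rho(G)e^{-T(C_0e^{-L})}\Big(\Theta(z,G)+\frac cL\Big)\\
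 &\geq\Lambda(z,G)+cL^{-\kappa}-C\,T(C_0e^{-L}).
\end{align*}
By \eqref{eq:rate} there are arbitrarily large $L$ for which the last expression exceeds $\Lambda(z,G)$.
\end{proof}

\section{Domain to Half-Line Construction}\label{sec:upper}

We now bound the functional along concentrating sequences.

\begin{theorem}\label{thm:upper}
Let $(w_i,G_i)$ be admissible pairs converging to $(0,G)$ in the sense of \eqref{eq:conv}, and suppose that $F(w_i\circ G_i)\to F_\infty>0$. Then $\rho(G)>0$, and $F_\infty\leq\Lambda(z,G)$ for some $z\in\cZ$.
\end{theorem}

\begin{proof}
\textit{Step 1.} By Proposition \ref{prop:line} (a) we may assume that $J(w_i)\to J_\infty<\infty$. Let $R>0$ be a continuity point of $m_G$, so that $\rho_{G_i}(R)\to\rho_G(R)$. The monotonicity in Proposition \ref{prop:G} (a) shows that $m_{G_i}(s)\leq\rho_{G_i}(R)e^{-s}$ for \emph{all} $s\geq R$. Therefore \eqref{eq:layer} gives
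$$
 F(w_i\circ G_i)\leq\mu(\Omega)\big(e^{w_i(R)^q}-1\big)+\rho_{G_i}(R)J(w_i).
$$
Letting first $i\to\infty$ and then $R\to\infty$, we obtain $F_\infty\leq\rho(G)J_\infty$. In particular $\rho(G)>0$ and $J_\infty>0$.
\smallskip

\textit{Step 2.} Let $g_i=s-w_i^q$. By Proposition \ref{prop:line} (a) we can fix $A\geq1$ such that $\int_{\{g_i>A\}}e^{-g_i}\leq J_\infty/2$ for all $i$. On bounded intervals $(e^{w_i^q}-1)e^{-s}$ tends to zero uniformly. So the sets $\{g_i\leq A\}$ cannot all lie in one bounded interval, and along a subsequence there are $N_i\to\infty$ with $g_i(N_i)\leq A$.

Put $z_i=N_i^{1/p}w_i$. By \eqref{eq:X} the derivatives $z_i'$ are bounded in $L^p(0,R)$ for every $R$. For a further subsequence, $z_i\to z$ locally uniformly and $z_i'\rightharpoonup z'$ in each $L^p(0,R)$. By convexity,
$$
 \int_0^RH(z')\leq\liminf_{i\to\infty}\int_0^RH(z_i')\leq CA ,
$$
so $z\in\cZ$. By \eqref{eq:z} and Proposition \ref{prop:G} (c) we have $[z_i\circ G_i]\to[z\circ G]$. Now let $i\to\infty$ and then $R\to\infty$ in Proposition \ref{prop:line} (b). This gives $J_\infty\leq\Theta(z,G)$, and the theorem follows from Step 1.
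\end{proof}

\section{Proof of the Main Theorem}\label{sec:proof}

\begin{proof}[Proof (Theorem \ref{thm:main})]
For every admissible pair, \eqref{eq:layer}, \eqref{eq:mG} and Proposition \ref{prop:line} (a) give $F(w\circ G)\leq C_0J(w)\leq C$. So $F^{\sup}<\infty$ by Lemma \ref{lem:factor}.

Assume \eqref{eq:rate}. If $F^{\sup}=0$, then $u=0$ is extremal. Otherwise take admissible pairs with $F(w_i\circ G_i)\to F^{\sup}$, and let $(w,G)$ be the limit from Theorem \ref{thm:alt}. If $w=0$, Theorems \ref{thm:upper} and \ref{thm:lower} lead to the contradiction
$$
 F^{\sup}\leq\Lambda(z,G)<F^{\sup}.
$$
Hence $F(w\circ G)=F^{\sup}$, and $w\circ G$ is an extremal function.
\end{proof}

\begin{proof}[Proof (Theorem \ref{thm:plane})]
We use the space \eqref{eq:example} with $n=2$, replacing $|\nabla u|$ by $(Q\nabla u\cdot\nabla u)^{1/2}$, and we take $r=2$. For $u\in\cA$, the coarea formula, Sard's theorem and \eqref{eq:isoplane} give
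$$
 \int|Du|\,d\mu\geq\int_\Omega\sqrt V|\nabla u|\,dx=\int_0^\infty\int_{\{|u|=t\}}\sqrt V\,d\sigma\,dt\geq\int_0^\infty I(m_u(t))\,dt .
$$
This is \eqref{eq:coarea}. By \eqref{eq:tail} and homogeneity, $\|u\|_{L^1(\mu)}\leq C\|\nabla u\|_{L^2}$ on $\cA$. Thus $W_0^{1,2}(\Omega)$ embeds continuously in $L^1(\mu)$. By density and weak lower semicontinuity, $\cE(u)=\int Q\nabla u\cdot\nabla u$ for $u\in W^{1,2}_0(\Omega)$, and $\cE(u)=\infty$ for all other $u$. Since $\kappa=1$, Theorem \ref{thm:main} applies.
\end{proof}

To verify \eqref{eq:isoplane} we use Huber's inequality \cite{Hu}. Let $D$ be a smooth Jordan domain, let $\log V$ be a difference of two subharmonic functions near $\overline D$, and let $\omega^+$ be the positive part of the measure $\omega=-\frac12\Delta\log V$. The inequality states that
$$
 \Big(\int_{\partial D}\sqrt V\,d\sigma\Big)^2\geq\big(4\pi-2\omega^+(\overline D)\big)\int_DV .
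$$
The outermost boundary curves of a smooth bounded open set $E$ enclose disjoint Jordan domains $D_j$ which cover $E$. Applying the inequality to each of them, we get
\begin{equation}\label{eq:huber}
 \Big(\int_{\partial E}\sqrt V\,d\sigma\Big)^2\geq\sum_j\big(4\pi-2\omega^+(\overline{D_j})\big)\int_{D_j}V .
\end{equation}

\begin{proof}[Proof (Corollary \ref{cor})]
\textit{Part (i).} Here $\omega$ is a point mass of size $\pi\beta$ at the origin. So \eqref{eq:huber} gives \eqref{eq:isoplane} with $\delta=0$ for all $\alpha\leq4\pi-2\pi\max\{\beta,0\}$.

Suppose now that $\beta>0$ and $0\in\Gamma\subset\re^2\setminus\Omega$, where $\Gamma$ is connected and has more than one point. If no $D_j$ contains $0$, the right hand side of \eqref{eq:huber} is at least $4\pi\mu(E)$. If $0\in D_j$, then $\Gamma\subset D_j$, because $\partial D_j\subset\Omega$. In that case
$$
 \int_{\partial E}\sqrt V\,d\sigma\geq\operatorname{diam}(\Gamma)\,\inf_\Omega\sqrt V>0 .
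$$
Thus the isoperimetric constant is at least $4\pi$ when $\mu(E)$ is small, and at least $4\pi-2\pi\beta$ in general. Hence \eqref{eq:isoplane} holds for $\alpha\leq4\pi$ with a function $\delta$ that vanishes near $0$.

If $\Omega$ is Lipschitz and $0\notin\Omega$, such a set $\Gamma$ always exists. In the remaining cases the supremum is infinite: for $\alpha>4\pi$ by \cite{Mo}, and for $0\in\Omega$, $\beta>0$, $\alpha>4\pi-2\pi\beta$ by \cite{AS}.
\smallskip

\textit{Part (ii).} We use \eqref{eq:example} with $V=\det f'$, which is locally integrable and positive almost everywhere. For $u\in\cA$ the function $\tilde u=u\circ f^{-1}$ has compact support, lies in $W^{1,n}(\re^n)$ and satisfies $|\{|\tilde u|>t\}|=m_u(t)$. The coarea formula, the Euclidean isoperimetric inequality and a change of variables give
$$
 \int_0^\infty\big(\alpha_nm_u(t)\big)^{1/q}dt\leq\int_{\re^n}|\nabla\tilde u|\leq\int_\Omega|\nabla u|\,\|f'\|^{n-1}\leq K^{1/q}\int|Du|\,d\mu .
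$$
This is \eqref{eq:coarea} with $\delta=0$ for every $\alpha\leq\alpha_n/K$. We identify $\cE$ as in the previous proof and apply Theorem \ref{thm:main}.
\end{proof}

\begin{remark}
The bound $\beta<2$ in part (i) is optimal even when $0\notin\Omega$. Let $\Omega$ be convex, $0\in\partial\Omega$, $\beta=2$ and $\alpha\leq4\pi$. Then \eqref{eq:sup} is finite, because Moser's inequality holds on a half-plane with the weight $\operatorname{dist}(x,\text{boundary})^{-2}$, see \cite{MS}. By scaling, an extremal $u\geq0$ would also be extremal on $2\Omega\supset\Omega$. It would be superharmonic there, since otherwise adding a small nonnegative test function would lower the energy and raise the functional. But $u$ vanishes on an open subset of $2\Omega$, so $u=0$, which is absurd.
\end{remark}

\section{Optimality}\label{sec:opt}

In this section $b=0$. We first describe a family of model spaces. Let $\varphi$ be a positive, continuous, nonincreasing function on $[0,\infty)$ with $\varphi\leq Ce^{-s}$, and put $m(s)=\int_s^\infty\varphi$. Let $\Omega=(0,\infty)$ and $d\mu=\varphi\,ds$. Let $\cA$ consist of the smooth functions on $[0,\infty)$ which vanish at $0$ and are eventually constant, and let $|Du|=\varphi^{-1/p}|u'|$. Then $\cE(u)=\|u'\|_p^p$ if $u$ is locally absolutely continuous with $u(0)=0$, and $\cE(u)=\infty$ otherwise. Replacing $u$ by $\int_0^s|u'|$, we may restrict maximization problems to $\cW$.

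This space satisfies \eqref{eq:iso} with the nondecreasing function $I$ given by
\begin{equation}\label{eq:model}
 I(m(s))^q=\varphi(s).
\end{equation}
Indeed, if $s_t$ is the first point where $|u|=t$, then $m_u(t)\leq m(s_t)$, and so
$$
 \int|Du|\,d\mu=\int_0^\infty|u'|\,I(m)\,ds\geq\int_0^{\max|u|}I(m(s_t))\,dt\geq\int_0^\infty I(m_u(t))\,dt .
$$

\begin{proposition}\label{prop:counter}
Let $p>1$. There are $\epsilon\in(0,\frac12]$ and $K\geq2/\epsilon$ such that, with
$$
 h(s)=1-(1-\epsilon)(1+s/K)^{-\kappa},
$$
the supremum of $J_h(w)=\int_0^\infty(e^{w^q}-1)he^{-s}\,ds$ over $w\in\cW$ with $\|w'\|_p\leq1$ equals $c_p$ and is not attained. Consequently \eqref{eq:rate} cannot be replaced by $T(v)=O(|\log v|^{-\kappa})$ in Theorem \ref{thm:main}.
\end{proposition}

\begin{proof}
We apply Sections \ref{sec:line} and \ref{sec:lower} to the pairs $(w,0)$. By Proposition \ref{prop:line} (a) there are $M$ and $A\geq1$, depending only on $p$, such that $\int_0^\infty e^{-g}\leq M$ and $\int_{\{g>A\}}e^{-g}\leq c_p/4$. Let $\epsilon=\min\{\frac12,c_p/(4M)\}$. Choose $N_0\geq C_1A$ with $(N_0/3)^\kappa>4e^{A+1}C_A$, where $C_A$ is the constant in Proposition \ref{prop:line} (b). Finally choose $K\geq\max\{N_0,2/\epsilon\}$ so large that $h(N_0)\leq2\epsilon$.

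If $g>A$ on $[N_0,\infty)$, then $J_h(w)\leq2\epsilon M+c_p/4<c_p$. Otherwise $g(N)\leq A$ for some $N\geq N_0$. Then $w(N)^q\geq N-A\geq1$, and on $[N,N+1]$ we have
$$
 \big(e^{w^q}-1\big)e^{-s}\geq\frac12e^{-A-1},\qquad
 1-h\geq\frac12\Big(1+\frac{2N}K\Big)^{-\kappa}\geq\frac12\Big(\frac{N_0}{3N}\Big)^\kappa .
$$
By Proposition \ref{prop:line} (b) with $R=0$,
$$
 J_h(w)\leq c_p+C_AN^{-\kappa}-\frac14e^{-A-1}\Big(\frac{N_0}{3N}\Big)^\kappa<c_p .
$$
Now let $\varphi=he^{-s}$, so that $m(s)\geq h(s)e^{-s}$. Lemma \ref{lem:test} with $z(s)=s$ gives
$$
 J_h(w_L)=\int_0^\infty m\,d\big(e^{w_L^q}\big)\geq h(L)\,c_p\to c_p .
$$
This proves the first statement.

Since $h'\leq1/K\leq h$, the function $\varphi$ is nonincreasing and defines a model space. By \eqref{eq:model} and an integration by parts,
$$
 \delta(m(s))=\frac{m(s)}{\varphi(s)}-1=\frac1{h(s)}\int_0^\infty h'(s+t)e^{-t}\,dt=O\big((1+s)^{-1-\kappa}\big).
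$$
We extend $\delta$ by a constant beyond $m(0)$. As $\epsilon e^{-s}\leq m(s)\leq e^{-s}$, we get $T(v)=O(|\log v|^{-\kappa})$.
\end{proof}

\begin{proof}[Proof (Theorem \ref{thm:counter})]
Take $h$ from Proposition \ref{prop:counter} with $p=2$, that is, $h(s)=(\epsilon K+s)/(K+s)$. Define
$$
 V(x)=|x|^{-\beta}h(s(x)),\qquad s(x)=(2-\beta)\log\frac1{|x|}.
$$
The weight is radially decreasing. By Schwarz symmetrization it is enough to consider functions $u=\alpha^{-1/2}w(s(x))$ with $w\in\cW$. For these,
$$
 \|\nabla u\|_{L^2}=\|w'\|_2,\qquad\int_{B_1}\big(e^{\alpha u^2}-1\big)V=\frac{2\pi}{2-\beta}J_h(w).
$$
So \eqref{eq:sup} is finite and not attained.

It remains to check \eqref{eq:isoplane}. Since $\log h$ is increasing and concave, $\omega=-\frac12\Delta\log V$ is the sum of a point mass $\pi\beta$ at $0$ and an absolutely continuous measure $\omega_1\geq0$. A direct computation gives
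$$
 \omega_1(\{s>s_0\})=\frac\alpha2\,\frac{h'(s_0)}{h(s_0)}\leq\min\Big\{\frac\alpha4,\frac C{s_0^2}\Big\},\qquad
 \frac{d\omega_1}{d\mu}\leq C|x|^{\beta-2}=Ce^{s}.
$$
Let $\mu(E)=v$. The coefficients in \eqref{eq:huber} are at least $\alpha-2\omega_1(D_j)\geq\alpha/2$. So the right hand side of \eqref{eq:huber} is always at least $\alpha v/2$, and it is at least $\alpha v$ if $\sum_j\mu(D_j)\geq2v$. If instead $\sum_j\mu(D_j)<2v$ and $v<1/2$, we take $s_0=\frac12|\log v|$ and obtain
$$
 \omega_1(D_j)\leq Cs_0^{-2}+Cve^{s_0}\leq C|\log v|^{-2}.
$$
Hence \eqref{eq:isoplane} holds with a continuous $\delta\leq1$ such that $\delta(v)=O(|\log v|^{-2})$.
\end{proof}

Finally, we drop \eqref{eq:rate} and allow other nonlinearities. In the spirit of Flucher's reduction to the disk, the existence problem then reduces exactly to the model spaces. Suppose that $I$ is nondecreasing, and let $\chi$ be the inverse of the function $v\mapsto ve^{T(v)}$. The \emph{model of volume $v$} is the model space with
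$$
 m(s)=\chi(\rho e^{-s}),\qquad\rho=ve^{T(v)}.
$$
Differentiating $\log m+T(m)=\log\rho-s$ shows that it satisfies \eqref{eq:model} with the given function $I$.

\begin{theorem}\label{thm:iff}
Let $I$ be nondecreasing, $T$ finite and $v_0>0$. Let $f$ be continuous and nondecreasing on $[0,\infty)$, with $f(0)=0$ and $f(t)\leq Ce^{t^q}$. Then
$$
 S=\sup\Big\{\int f(|u|)\,d\mu:\ \cE(u)\leq1\Big\}
$$
is attained in every space satisfying \eqref{eq:iso} and $\mu(\Omega)\leq v_0$ if and only if it is attained in the model of volume $v$ for every $v\in(0,v_0]$.
\end{theorem}

\begin{proof}
The models are among the spaces in question, so only sufficiency needs a proof. Denote the supremum in the model with parameter $\rho$ by
$$
 S_\rho=\sup_{w\in\cW,\ \|w'\|_p\leq1}\int_0^\infty\chi(\rho e^{-s})\,d(f\circ w).
$$
In the given space, take a maximizing sequence of admissible pairs $(w_i,G_i)$ converging to $(w,G)$. If $w\neq0$, the proof of Theorem \ref{thm:alt} shows that $w\circ G$ is extremal.

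Let $w=0$, and let $R>0$ be a continuity point of $m_G$. By Proposition \ref{prop:G} (a),
$$
 \int f(w_i\circ G_i)\,d\mu\leq\mu(\Omega)f(w_i(R))+\int_0^\infty\chi\big(\rho_{G_i}(R)e^{-s}\big)\,d(f\circ w_i).
$$
Put $\rho=\rho(G)$, so that $\chi(\rho)\leq\mu(\Omega)\leq v_0$. If $\rho=0$, then $\chi(x)\leq x$ and Proposition \ref{prop:line} (a) give $S\leq C\rho_G(R)\to0$, and $u=0$ is extremal. If $\rho>0$, we use $\chi(\lambda x)\leq\max\{\lambda,1\}\chi(x)$, which holds because $T$ is nondecreasing. This gives $S\leq\rho_G(R)S_\rho/\rho$, and $S\leq S_\rho$ follows as $R\to\infty$. Let $w_*\in\cW$ attain $S_\rho$. Since $m_G(s)\geq\chi(\rho e^{-s})$ for all $s$,
$$
 \int f(w_*\circ G)\,d\mu=\int_0^\infty m_G\,d(f\circ w_*)\geq S_\rho\geq S .
$$
Thus $w_*\circ G$ is extremal.
\end{proof}

\end{document}
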